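# Strongly sublinear separators and asymptotic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot and Scott asked whether every graph class of polynomial expansion has bounded asymptotic dimension. We show that the answer is no, even for an expansion function that tends to infinity arbitrarily slowly. For bounded degree we show that the answer is yes. If all $n$-vertex subgraphs have balanced separators of size $O(n^{1-\varepsilon})$, then the asymptotic dimension is at most $\lfloor 1/\varepsilon\rfloor+1$, and this is sharp for every $\varepsilon\in(0,1)$. The proof combines the separator charging scheme of Linial, Matoušek, Sheffet and Tardos with Brouwer's fixed point theorem.

## 1. Introduction

Graphs are finite unless stated otherwise, and colourings need not be proper. A colouring has *clustering* $K$ if every monochromatic component has at most $K$ vertices. The power $G^r$ joins distinct vertices at distance at most $r$ in $G$.

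A class has *asymptotic dimension* at most $k$ if for every $r$ there is a $D$ with the following property. Each graph $G$ in the class has a $(k+1)$-colouring in which every monochromatic component of $G^r$ has diameter at most $D$ in the metric of $G$. This is equivalent to Gromov's definition [2, Proposition 1.17].

A *balanced separator* of an $n$-vertex graph is a vertex set whose removal leaves components with at most $2n/3$ vertices. For $0<\varepsilon<1$, a finite or infinite graph is *$(C,\varepsilon)$-separable* if, for every $n$, each $n$-vertex induced subgraph has a balanced separator of size at most $Cn^{1-\varepsilon}$. A class has *strongly sublinear separators* if all its members are $(C,\varepsilon)$-separable for some fixed $C$ and $\varepsilon$.

A *depth-$r$ minor* of $G$ is a minor whose branch sets have radius at most $r$. Let $\nabla_r(G)$ be the maximum of $|E(H)|/|V(H)|$ over such minors $H$. A class has *polynomial expansion* if $\nabla_r$ is bounded on it by a polynomial in $r$. Dvořák and Norin [7] proved that this is equivalent to having strongly sublinear separators.

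The following question was posed in [3, Question 8] and again in [2]. It is restated in terms of separators in [6].

> **Question.** Does every class of graphs of polynomial expansion have bounded asymptotic dimension?

### Previous results

- Proper minor-closed classes have asymptotic dimension at most 2, and classes of bounded treewidth have asymptotic dimension at most 1 (Bonamy et al. [2]). This settles the case of constant expansion.
- Classes of polynomial growth have bounded asymptotic dimension, and this fails for barely superpolynomial growth [2]. Papasoglu [16] showed that growth $o(R^{k+1})$ gives dimension at most $k$.
- Intersection graphs of convex sets of bounded aspect ratio in $\mathbb R^n$ have bounded asymptotic dimension (Dvořák and Norin [9]). So do intersection graphs of spheres in $\mathbb R^n$ (Davies, Georgakopoulos, Hatzel and McCarty [6]). Liu and Norin [14] recently improved both bounds to $n+1$ for $n\ge2$.
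- Hickingbotham, Illingworth, Micek and Walczak [12] bounded the asymptotic dimension of graphs excluding a planar fat minor, and of graphs excluding a string graph as an induced minor.

To my knowledge the Question was open even for bounded degree.

### New results

First, the answer is negative.

**Theorem 1.** *Let $f:\mathbb N_0\to[2,\infty)$ be nondecreasing and unbounded. There is a subgraph-closed class of infinite asymptotic dimension in which every graph $G$ satisfies*
$$\nabla_r(G)\le f(r)\ \text{ for all } r\ge 0\qquad\text{and}\qquad \operatorname{tw}(G)\le f(|V(G)|).$$

So the theorems of [2] on constant expansion and constant treewidth do not extend to any unbounded function. For bounded degree, the answer is positive and we find the exact bound.

**Theorem 2.** *For all $\Delta$, $C$ and $0<\varepsilon<1$, the class of finite or infinite $(C,\varepsilon)$-separable graphs of maximum degree at most $\Delta$ has asymptotic dimension at most $\lfloor1/\varepsilon\rfloor+1$. For each $\varepsilon$, equality holds when $C$ and $\Delta$ are large enough.*

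These graphs can have exponential growth. The main step shows that this growth can be confined to one direction. A *layering* is a partition $(L_j)_{j\in\mathbb Z}$ of the vertices, with empty parts allowed, such that each edge lies within one layer or joins consecutive layers.

**Theorem 3.** *For all $\Delta$, $C$, $0<\varepsilon<1$ and $\alpha>1/\varepsilon$ there is a $\lambda$ such that every $(C,\varepsilon)$-separable graph of maximum degree at most $\Delta$ has a layering with the following property. For all integers $k,R\ge1$, in the subgraph induced by any $k$ consecutive layers, every ball of radius $R$ has at most $\lambda^kR^\alpha$ vertices.*

Let $\operatorname{sep}_X(n)$ be the least $s$ such that every subgraph of $X$ with at most $n$ vertices has a balanced separator of size at most $s$. Up to constants, this is the separation profile of [1].

**Corollary 4.**

(a) *The $(C,\varepsilon)$-separable graphs of maximum degree at most $\Delta$ are $(\lfloor1/\varepsilon\rfloor+2)$-colourable with clustering depending only on $C,\varepsilon,\Delta$. No smaller number of colours works for all $C$ and $\Delta$.*

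(b) *Let $X$ be a bounded-degree graph, such as a Cayley graph of a finitely generated group. If $X$ has asymptotic dimension at least $k+1$, where $k\ge2$, then*
$$\limsup_{n\to\infty}\frac{\log\operatorname{sep}_X(n)}{\log n}\ge1-\frac1k .$$

For comparison with (a), Linial, Matoušek, Sheffet and Tardos [13] obtained clustering $O(n^{1/(1+(t-1)\varepsilon)})$ with $t$ colours and no degree bound. The general results [8, 11] give bounded clustering with a number of colours that grows with the density or the degree.

### Methods

The proof of Theorem 2 uses an idea in [13], which does not consider asymptotic dimension.

That paper removes separators recursively and charges each separator to the vertices of the piece it splits, so that each vertex pays a geometric series. This bounds the cost *on average*. In Section 3 we use a fixed point to turn such an average bound into a bound at *every* vertex.

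The planar lower bound in [13] attaches a long path to a shorter row of a grid by fans and applies the HEX lemma. In Section 2 we iterate a similar coarse-to-fine attachment through all dimensions.

## 2. The counterexample

### 2.1 Vertex orders

Let $\prec$ be a linear order on $V(G)$. Let $S_r(x)$ be the set of vertices $y\prec x$ joined to $x$ by a path of length at most $r$ whose internal vertices all come after $x$. Put $\sigma_r=\max_x|S_r(x)|$. Thus $\sigma_r+1$ is the strong $r$-colouring number of the order. The next lemma is standard; compare [6].

**Lemma 5.** *For every order on an $n$-vertex graph $G$, we have $\nabla_r(G)\le\sigma_{4r+1}$ and $\operatorname{tw}(G)\le\sigma_n$.*

*Proof.* In a depth-$r$ minor, choose the branch set $B$ whose first vertex $x$ is as late as possible. Each adjacent branch set $B'$ contains a vertex before $x$, which can be reached from $x$ by a path in $B\cup B'$ of length at most $4r+1$. The first vertex along this path that precedes $x$ lies in $B'\cap S_{4r+1}(x)$. So $B$ has degree at most $\sigma_{4r+1}$. Deleting $B$ and repeating gives the first bound.

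For the second, eliminate the vertices from last to first, each time making the remaining neighbours a clique. When $x$ is eliminated, its remaining neighbours form the set $S_n(x)$. So this elimination order has width $\sigma_n$. ∎

### 2.2 Tilings

A *tiling* of $[0,1]^d$ is a finite family $\mathcal T$ of closed, full-dimensional, axis-parallel boxes with disjoint interiors and union $[0,1]^d$. We use the $\ell_\infty$ metric and the following notation.

- $\operatorname{mesh}(\mathcal T)$ is the largest diameter of a box.
- $\operatorname{gap}(\mathcal T)>0$ is the least distance between two disjoint boxes, or 1 if no two boxes are disjoint.
- $I(\mathcal T)$ is the intersection graph of the boxes.

Every clique of $I(\mathcal T)$ has at most $2^d$ vertices. Indeed, pairwise intersecting boxes have a common point. Near that point each box fills at least one of the $2^d$ orthants, and no two boxes fill the same one.

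**Lemma 6.** *Let $d\ge1$ and $\delta>0$, and let $g:\mathbb N_0\to[0,\infty)$ be nondecreasing and unbounded. There is a tiling $\mathcal T$ of $[0,1]^d$ of mesh at most $\delta$ and an order on $I(\mathcal T)$ with $\sigma_r\le2^d+g(r)$ for all $r$.*

*Proof.* We use induction on $d$, for all $\delta$ and $g$ at once. For $d=1$, take short equal intervals ordered from left to right. Then $\sigma_r\le1$.

Assume the lemma for $d$, and fix an integer $N\ge1/\delta$. We choose ordered tilings $\mathcal T_i$ of $[0,1]^d$ and positive integers $M_i$, in the sequence $\mathcal T_1,M_1,\dots,\mathcal T_N,M_N$, so that

1. $\mathcal T_i$ has mesh at most $\delta$, and its order satisfies $\sigma_r\le2^d+g(r)/2$ for all $r$;
2. $g(M_i)\ge2|\mathcal T_i|$;
3. $2M_i\operatorname{mesh}(\mathcal T_j)<\operatorname{gap}(\mathcal T_i)$ whenever $i<j$.

This is possible because $g$ is unbounded and the induction hypothesis, applied to $g/2$, allows arbitrarily small mesh.

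Let $\mathcal T$ consist of the boxes
$$B\times\Big[\tfrac{i-1}N,\tfrac iN\Big],\qquad B\in\mathcal T_i,\quad 1\le i\le N.$$
Call $B$ the *base* and $i$ the *level* of such a box. Then $\mathcal T$ tiles $[0,1]^{d+1}$ with mesh at most $\delta$. Two distinct boxes are adjacent exactly when their bases intersect and their levels differ by at most one. Order $\mathcal T$ by increasing level, and within level $i$ by the order of $\mathcal T_i$.

We use the following observation.

> $(*)$ If a walk in $I(\mathcal T)$ has both ends on level $i$ and has at most $2M_i$ internal vertices, all on levels greater than $i$, then the bases of its ends intersect.

Indeed, the distance between those two bases is at most the sum of the diameters of the internal bases. By condition 3 this sum is less than $\operatorname{gap}(\mathcal T_i)$.

Fix $r$ and a box $x$ on level $i$. On a path witnessing $y\in S_r(x)$, every vertex other than $y$ has level at least $i$. So $y$ has level $i$ or $i-1$. We count the two kinds separately.

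*Level $i$.* If $r\ge M_i$, there are at most $|\mathcal T_i|\le g(r)/2$ such $y$. If $r<M_i$, delete from a witnessing path all vertices of level greater than $i$. By $(*)$, the bases of the remaining vertices form a witnessing path in $I(\mathcal T_i)$. By condition 1 there are then at most $2^d+g(r)/2$ such $y$.

*Level $i-1$, where $i\ge2$.* If $r\ge M_{i-1}$, there are at most $|\mathcal T_{i-1}|\le g(r)/2$ such $y$. Suppose $r<M_{i-1}$. Any two such $y$ are joined by a walk through $x$ with fewer than $2r$ internal vertices, all of level at least $i$. By $(*)$ their bases intersect. So these bases form a clique of $I(\mathcal T_{i-1})$, and there are at most $2^d$ of them.

Each level contributes at most $2^d+g(r)/2$. Hence $|S_r(x)|\le2^{d+1}+g(r)$. ∎

The $d$-dimensional HEX lemma [10] states the following. In every $d$-colouring of $\{0,\dots,m\}^d$, some monochromatic path with steps of $\ell_\infty$-length 1 joins two opposite faces.

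**Lemma 7.** *Let $\mathcal T$ be a tiling of $[0,1]^d$ of mesh at most $1/N$. In every $d$-colouring of $I(\mathcal T)$, some monochromatic component contains two vertices at distance at least $N-1$ in $I(\mathcal T)$.*

*Proof.* Choose $m$ with $1/m<\operatorname{gap}(\mathcal T)$. Assign to each $z\in\{0,\dots,m\}^d$ a box containing $z/m$, and give $z$ the colour of that box. Points at distance 1 receive equal or adjacent boxes. By the HEX lemma, some monochromatic component contains two boxes meeting opposite faces of the cube. Any path of $I(\mathcal T)$ between them has at least $N$ boxes. ∎

### 2.3 Proof of Theorem 1

Put $F(s)=f(\lfloor s/4\rfloor)$. Let $\mathcal C$ be the class of graphs that have an order with $\sigma_s\le F(s)$ for all $s$. This class is closed under subgraphs. By Lemma 5, every $n$-vertex $G\in\mathcal C$ has $\nabla_r(G)\le F(4r+1)=f(r)$ and $\operatorname{tw}(G)\le F(n)\le f(n)$.

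Fix $d\ge1$, and choose an integer $\ell\ge1$ with $F(\ell)\ge2^{d+1}$. For each $N$, apply Lemma 6 with $\delta=1/N$ and $g=F/2$, and let $I_N$ be the resulting ordered intersection graph. Form $G_N$ by replacing every edge of $I_N$ with a path of length $\ell$. Order $G_N$ by listing the original vertices first, in their given order, and then the new vertices arbitrarily.

We check that $G_N\in\mathcal C$.

- Let $x$ be a new vertex. A witnessing path from $x$ has no original internal vertex. It therefore follows the subdivided edge in one of two directions and stops at the first vertex preceding $x$. So $|S_s(x)|\le2\le F(s)$.
- Let $x$ be an original vertex. Then $S_s(x)$ contains only original vertices, so it is empty for $s<\ell$. For $s\ge\ell$ it is contained in the corresponding set for $I_N$. So $|S_s(x)|\le2^d+F(s)/2\le F(s)$.

The graph $I_N$ is a subgraph of $G_N^{\ell}$, and distances in $G_N$ between original vertices are $\ell$ times those in $I_N$. By Lemma 7, every $d$-colouring of $G_N^\ell$ has a monochromatic component of diameter at least $\ell(N-1)$ in $G_N$.

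Since $\ell$ does not depend on $N$, the class $\mathcal C$ has asymptotic dimension at least $d$. This holds for every $d$. ∎

## 3. Layerings with polynomial growth

We now prove Theorem 3. Let $G$ be a $(C,\varepsilon)$-separable graph of maximum degree at most $\Delta$, with vertex set $V$ of size $n\ge1$. Put
$$\eta=1/\alpha<\varepsilon,\qquad c=\frac{C}{1-(2/3)^{\varepsilon-\eta}}.$$

### 3.1 The charging scheme

The next lemma is the charging argument of [13, Proposition 2.1], weighted so as to treat all component sizes at once.

**Lemma 8.** *For every $A\subseteq V$ there is a function $\rho_A:V\to[0,\infty)$, zero outside $A$, such that*

- (R1) $\sum_v\rho_A(v)\le c|A|$;
- (R2) *every nonempty $Q\subseteq A$ with $G[Q]$ connected contains a vertex $v$ with $\rho_A(v)\ge|Q|^\eta$.*

*Proof.* We may assume $A\neq\emptyset$. Declare $A$ to be a *piece*. For each piece $P$, choose a balanced separator $Z_P$ of $G[P]$ with $|Z_P|\le C|P|^{1-\varepsilon}$, and declare the vertex sets of the components of $G[P\setminus Z_P]$ to be pieces. The process ends, and the sets $Z_P$ partition $A$. Set $\rho_A=|P|^\eta$ on $Z_P$.

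For (R2), let $P$ be the smallest piece containing $Q$. Since $G[Q]$ is connected, $Q$ meets $Z_P$.

For (R1), charge $C|P|^{\eta-\varepsilon}$ to every vertex of each piece $P$. This pays for $|Z_P|\,|P|^\eta$. The pieces containing a given vertex, listed from the smallest, have sizes at least $1,\frac32,(\frac32)^2,\dots$. So each vertex pays at most $C\sum_{j\ge0}(2/3)^{j(\varepsilon-\eta)}=c$. ∎

Fix one such function $\rho_A$ for every $A\subseteq V$.

### 3.2 The fixed point

Write $w(U)=\sum_{v\in U}w(v)$, and consider the nonempty compact convex set
$$W=\{w\in\mathbb R^V:\ w(v)\ge1\text{ for all }v,\ \ w(V)\le2n\}.$$
For $w\in W$, put $h(v)=\log_2w(v)$.

For integers $i$ and $m\ge1$, let $A_{i,m}$ be the random set that contains each vertex $v$ independently with probability
$$\max\{0,\ 1-\operatorname{dist}(h(v),[i,i+m])\}.$$
Every outcome of positive probability satisfies
$$\{v:i\le h(v)\le i+m\}\ \subseteq\ A_{i,m}\ \subseteq\ U_{i,m}:=\{v:i-1<h(v)<i+m+1\}.\tag{1}$$
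For fixed $m$, each vertex lies in at most $m+2$ of the sets $U_{i,m}$. Define
$$x_{i,m}(w,v)=\mathbb E\,\rho_{A_{i,m}}(v),\qquad x(w,v)=\sum_{m\ge1}4^{-m}\sum_{i\in\mathbb Z}x_{i,m}(w,v).$$

The function $x(\cdot,v)$ is continuous on $W$. Indeed, each $x_{i,m}$ is a polynomial in the inclusion probabilities, which depend continuously on $w$. For fixed $m$, only finitely many $i$ contribute anywhere on $W$, because $0\le h\le\log_2(2n)$. The inner sum is at most $(m+2)cn$, so the outer series converges uniformly.

On $U_{i,m}$ the weights lie between $2^{i-1}$ and $2^{i+m+1}$. By (1) and (R1),
$$\sum_vw(v)\,x_{i,m}(w,v)\le2^{i+m+1}c\,|U_{i,m}|\le2^{m+2}c\,w(U_{i,m}).$$
Summing over $i$ and $m$ gives
$$\sum_vw(v)\,x(w,v)\le c\,w(V)\sum_{m\ge1}(m+2)2^{2-m}=16c\,w(V).\tag{2}$$

Let $b$ be the least positive integer with $2^b\ge2(\Delta+16c)$. Define
$$\Phi(w)(v)=1+2^{-b}\Big(\sum_{u:\,uv\in E(G)}w(u)+w(v)\,x(w,v)\Big).$$
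The map $\Phi$ is continuous, and all coordinates of $\Phi(w)$ are at least 1. By (2), they sum to at most
$$n+2^{-b}(\Delta+16c)\cdot2n\le2n.$$
So $\Phi$ maps $W$ into $W$. By Brouwer's theorem it has a fixed point $w$, which we use from now on.

All terms in the equation $w(v)=\Phi(w)(v)$ are nonnegative. Hence $w(u)\le2^bw(v)$ for every edge $uv$, and $x(w,v)\le2^b$ for every $v$. It follows that
$$|h(u)-h(v)|\le b\quad\text{for every edge }uv,\tag{3}$$
$$\mathbb E\,\rho_{A_{i,m}}(v)\le2^b4^m\quad\text{for all }v,i,m.\tag{4}$$

### 3.3 Proof of Theorem 3

Let $L_j=\{v:jb\le h(v)<(j+1)b\}$. By (3), this is a layering.

Let $Y=L_j\cup\dots\cup L_{j+k-1}$, and let $A$ be the random set $A_{jb,\,kb}$. By (1), $A$ always contains $Y$. By (4), every vertex $y$ satisfies $\mathbb E\,\rho_A(y)\le D$, where $D=8^{bk}$.

Let $B$ be a ball of radius $R\ge1$ in $G[Y]$, with centre $v$. For each $u\in B$, fix a path $P_u$ from $v$ to $u$ in $G[Y]$ with at most $R+1\le2R$ vertices. Call $u$ *good* if
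$$\sum_{y\in V(P_u)}\rho_A(y)<4RD.$$
By Markov's inequality, each $u$ is good with probability at least $1/2$. So for some outcome $A\supseteq Y$, at least $|B|/2$ vertices are good.

For this outcome, let $Q$ be the union of the sets $V(P_u)$ over all good $u$. Then $Q\subseteq A$, the graph $G[Q]$ is connected, $|Q|\ge|B|/2$, and $\rho_A<4RD$ throughout $Q$. By (R2), $(|B|/2)^\eta<4RD$. Therefore
$$|B|\le2\,(4R\cdot8^{bk})^\alpha\le\lambda^kR^\alpha,\qquad\text{where }\lambda=2\,(4\cdot8^b)^\alpha .$$
The constant $\lambda$ depends only on $\Delta$, $C$, $\varepsilon$ and $\alpha$. ∎

## 4. The sharp bound for bounded degree

Put $d=\lfloor1/\varepsilon\rfloor$ and fix $\alpha$ with $1/\varepsilon<\alpha<d+1$. Constants in this section may depend on $d$ and $\alpha$.

Say that a graph has *growth $a$* if every ball of integer radius $R\ge1$ has at most $aR^\alpha$ vertices. If $H$ has growth $a$, then $H^s$ has growth $as^\alpha$.

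The next three lemmas adapt known arguments. Lemma 9 is Papasoglu's argument [16], and Lemma 10 is Ostrand's covering trick [15]. Lemma 11 is a case of the Hurewicz-type argument of [4], which was applied to layerings in [2]. We include proofs because we need uniform constants.

**Lemma 9.** *For every $a$ there is a $K$ such that every graph $H$ of growth $a$ has a $(d+1)$-colouring with clustering $K$.*

*Proof.* Since $\alpha<d+1$, there is a positive integer $p$ with
$$K:=a((d+1)p)^\alpha<p^{d+1}.$$
Let $X_0=V(H)$. Given $X_j$, let $X_{j+1}$ be a smallest subset of $X_j$ such that all components of $H[X_j\setminus X_{j+1}]$ have at most $K$ vertices.

Write $B(v,s)$ for the ball of radius $s$ about $v$ in $H$. We claim that for all integers $0\le s\le dp$,
$$|X_{j+1}\cap B(v,s)|\le\frac1p\,|X_j\cap B(v,s+p)|.\tag{5}$$

For some $t\in\{s+1,\dots,s+p\}$, the set $Y$ of vertices of $X_j$ at distance exactly $t$ from $v$ has size at most the right side of (5). Put $X'=(X_{j+1}\setminus B(v,s))\cup Y$.

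A component of $H[X_j\setminus X']$ either lies in $B(v,t-1)$ or is disjoint from $B(v,t)$. In the first case it has at most $K$ vertices by the growth bound. In the second case it lies in $X_j\setminus X_{j+1}$, so it again has at most $K$ vertices. By minimality $|X'|\ge|X_{j+1}|$, which gives (5).

Apply (5) with $(j,s)=(d,0),(d-1,p),\dots,(0,dp)$. For every $v$ we obtain
$$|X_{d+1}\cap\{v\}|\le K/p^{d+1}<1.$$
So $X_{d+1}$ is empty. The sets $X_j\setminus X_{j+1}$ for $0\le j\le d$ are the required colour classes. ∎

**Lemma 10.** *For every $a$ there is a positive integer $K'(a)$ such that every graph $H$ of growth $a$ has vertex sets $U_1,\dots,U_{d+2}$ with the following properties. Each vertex lies in at least two of the sets, and every component of every $H[U_i]$ has at most $K'(a)$ vertices.*

*Proof.* Apply Lemma 9 to $H^3$, obtaining colour classes $V_1,\dots,V_{d+1}$ with clustering $K$. For $i\le d+1$, let $U_i$ consist of $V_i$ and its neighbours in $H$. Let $U_{d+2}$ be the set of vertices lying in exactly one of $U_1,\dots,U_{d+1}$. Then every vertex is covered at least twice.

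For $i\le d+1$, a component of $H[U_i]$ lies within distance 1 of a single component of $H^3[V_i]$. So it has at most $aK$ vertices.

A vertex of $U_{d+2}$ has all its neighbours in its own colour class. So a component of $H[U_{d+2}]$ is monochromatic and has at most $K$ vertices. ∎

**Lemma 11.** *Let $q=d+2$. For every $a$ there is a $K''$ with the following property. If $H$ has a layering in which any $3q$ consecutive layers induce a graph of growth $a$, then $H$ has a $q$-colouring with clustering $K''$.*

*Proof.* Let $(L_t)$ be the layering. Put
$$M_j=L_{jq}\cup\dots\cup L_{jq+q-1},\qquad H_j=H[M_{j-1}\cup M_j\cup M_{j+1}].$$
Let $K_1=K'(a)$, $s=K_1+1$ and $K_2=K'(as^\alpha)$. Apply Lemma 10 to $H_j$ when $j$ is even, and to $H_j^s$ when $j$ is odd. Call the resulting sets $U^j_1,\dots,U^j_q$.

Give each vertex $v\in L_t\subseteq M_j$ a colour $i$ such that $v\in U^j_i$ and $i\not\equiv t\pmod q$. This is possible because $v$ lies in at least two of the sets.

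Let $Q$ be the vertex set of a monochromatic component of colour $i$. It avoids every layer $L_t$ with $t\equiv i\pmod q$, so it lies in at most $q-1$ consecutive layers. Hence $Q\subseteq M_j\cup M_{j'}$ for some odd $j$ and even $j'=j\pm1$.

Every component of $H[Q\cap M_{j'}]$ has at most $K_1$ vertices. If $Q\cap M_j$ is empty, this gives $|Q|\le K_1$.

Otherwise, note that a path in $H[Q]$ has at most $K_1$ consecutive vertices in $M_{j'}$, and that $Q\subseteq V(H_j)$. So $Q\cap M_j$ is a connected subset of $U_i^j$ in $H_j^s$, and $|Q\cap M_j|\le K_2$. Every component of $H[Q\cap M_{j'}]$ has a neighbour in $Q\cap M_j$, and degrees in $H_j$ are at most $a$. Thus $|Q|\le K_2(1+aK_1)$. ∎

### Proof of Theorem 2

*Upper bound.* Fix $r\ge1$. First let $G$ be finite, and take the layering given by Theorem 3. Grouping its layers into consecutive blocks of $r$ gives a layering of $G^r$.

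Let $Y$ be a union of $3q$ consecutive blocks. Each edge of $G^r[Y]$ corresponds to a path of length at most $r$ in $G$. This path stays within $Y$ and the two neighbouring blocks, which together make up $(3q+2)r$ original layers. So $G^r[Y]$ has growth $\lambda^{(3q+2)r}r^\alpha$.

By Lemma 11, $G^r$ has a $(d+2)$-colouring whose clustering $K''$ depends only on $\Delta,C,\varepsilon,r$.

Now let $G$ be infinite. Every finite subgraph of $G^r$ is contained in the $r$-th power of a finite induced subgraph of $G$. A failure of clustering $K''$ is witnessed by finitely many vertices. By compactness, $G^r$ again has a $(d+2)$-colouring with clustering $K''$.

In both cases the monochromatic components of $G^r$ have diameter at most $rK''$ in $G$. So the asymptotic dimension is at most $d+1$.

*Sharpness.* Let $X$ be a bounded-degree graph quasi-isometric to real hyperbolic space $\mathbb H^{d+1}$, for example the graph of a net. Its asymptotic dimension is $d+1$ (see [5]).

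Benjamini, Schramm and Timár [1] proved that every such graph has separation profile $O(\log n)$ if $d=1$, and $O(n^{1-1/d})$ if $d\ge2$. Since $\varepsilon<1$ and $\varepsilon\le1/d$, the graph $X$ is $(C,\varepsilon)$-separable for some $C$. ∎

### Proof of Corollary 4

(a) The colouring is the case $r=1$ of the proof above.

For sharpness, take $X$ as above. Its asymptotic dimension exceeds $d$, so some power $X^r$ has no $(d+1)$-colouring with bounded clustering. This power has bounded degree and is quasi-isometric to $\mathbb H^{d+1}$, so it is $(C',\varepsilon)$-separable for some $C'$. By compactness, its finite induced subgraphs have no $(d+1)$-colourings with uniformly bounded clustering.

(b) If the upper limit were less than $1-1/k$, then $X$ would be $(C,\varepsilon)$-separable for some $C$ and some $\varepsilon\in(1/k,1)$. By Theorem 2, its asymptotic dimension would be at most $\lfloor1/\varepsilon\rfloor+1\le k$, a contradiction. ∎
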